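\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ab}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp adjoint restriction on the hyperboloid]{A short proof of the sharp adjoint restriction inequalities on the hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Quilodr\'an's theorem on best constants and nonexistence of extremizers for the hyperboloids in $\R^3$ and $\R^4$. The three upper bounds follow from one Laplace transform. The matching lower bounds require no formula for a convolution and no evaluation of an $L^p$ norm.
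\end{abstract}
\maketitle

\section{Introduction}

Write $\psi_s(y)=\sqrt{s^2+\ab{y}^2}$ for $s>0$ and $y\in\R^d$, and let $\sigma_s$ be the measure on $\R^{d+1}$ given by
\[\int \varphi\,d\sigma_s=\int_{\R^d}\varphi(y,\psi_s(y))\frac{dy}{\psi_s(y)}.\]
We omit the index when $s=1$. Thus $\sigma$ is carried by the hyperboloid $\Hy^d$, the graph of $\psi$. With $\zeta=(\xi,\tau)\in\R^d\times\R$, the adjoint restriction operator is
\[Tf(z)=\int e^{iz\cdot\zeta}f(\zeta)\,d\sigma(\zeta),\qquad z\in\R^{d+1},\quad f\in L^1(\sigma)\cap L^2(\sigma).\]
Strichartz \cite{Str} showed that for $d\geq2$ and $2+\frac4d\leq p\leq 2+\frac4{d-1}$ it extends to a bounded operator from $L^2(\sigma)$ to $L^p(\R^{d+1})$. We call its norm $\bH_{d,p}$. The even exponents in this range are those of the pairs $(d,p)=(2,4)$, $(2,6)$ and $(3,4)$, and for these pairs boundedness is reproved below.

The two-sheeted hyperboloid $\Hy^d\cup(-\Hy^d)$ carries the measure $\bar\sigma$, the sum of $\sigma$ and its reflection through the origin. Replacing $\sigma$ by $\bar\sigma$ gives an operator $\bar T$, whose norm we call $\bar{\bH}_{d,p}$.

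\begin{definition}
A nonzero $f\in L^2(\sigma)$ is an \textbf{extremizer} for $T$ if $\norm{Tf}_p=\bH_{d,p}\norm{f}_2$, and likewise for $\bar T$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{Q}.

\begin{theorem}[Quilodr\'an]\label{main}
\mbox{}
\begin{enumerate}
\item[(i)] $\bH_{2,4}=2^{3/4}\pi$, $\bH_{2,6}=(2\pi)^{5/6}$ and $\bH_{3,4}=(2\pi)^{5/4}$. In none of these cases does $T$ have an extremizer.
\item[(ii)] For $d\in\{2,3\}$ and $p=4$, we have $\bar{\bH}_{d,4}=(3/2)^{1/4}\bH_{d,4}$, and $\bar T$ has no extremizer.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $\bar{\bH}_{2,6}$ is not part of the theorem. It is estimated separately in \cite{Q}, but not determined, and we do not discuss it.
\end{remark}

It is convenient to put $p=2k$ and
\[Q(f)=(2\pi)^{-(d+1)}\norm{Tf}_{2k}^{2k}.\]
Part (i) then says that the supremum of $Q(f)/\norm{f}_2^{2k}$ is not attained and equals $C_{d,k}$, where
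\begin{equation}\label{constants}
C_{2,2}=\pi,\qquad C_{2,3}=4\pi^2,\qquad C_{3,2}=2\pi.
\end{equation}
We write $\mu^{*k}$ for the convolution of $k$ copies of a measure $\mu$. Since $\psi_s(y)$ is the Euclidean length of $(y,s)$, the triangle inequality gives
\begin{equation}\label{triangle}
\sum_{j=1}^k\psi(y_j)\geq\psi_k\Bigl(\sum_{j=1}^k y_j\Bigr),\qquad \ab{\psi(y_1)-\psi(y_2)}\leq\ab{y_1-y_2}.
\end{equation}

\section{Some earlier results}

The proof in \cite{Q} follows Foschi \cite{Fo} in bounding $Q(f)/\norm{f}_2^{2k}$ by the supremum of $\sigma^{*k}$. The three convolutions are found by reducing to the $\tau$-axis with the Lorentz group and integrating delta functions. For sharpness, the resulting formulas are squared and integrated against $e^{-a\tau}$, case by case. This is the longest computation in the proof, and for $d=2$ it leads to the exponential integral and its asymptotics.

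Both $L^4$ inequalities were later recovered from more general bilinear estimates by Jeavons \cite{J} and by Cunanan and Shiraki \cite{CS}, and from a monotonicity formula by Bennett, Bez and Iliopoulou \cite{BBI}. Carneiro, Oliveira e Silva and Sousa \cite{COS} applied the scheme of \cite{Q} to $(d,p)=(1,6)$. The survey \cite{FOS} outlines that scheme for $(d,p)=(2,4)$.

We keep from \cite{Fo} and \cite{Q} the weighted Cauchy--Schwarz inequality and its use for nonexistence, the exponential test functions, and the orthogonality argument for two sheets. We replace the two computational parts.

For sharpness, we bound $Q$ from below at an exponential instead of evaluating it. This device is due to Oliveira e Silva and Quilodr\'an \cite[Lemma 6.1]{OSQ}, who used it to estimate best constants for higher order Schr\"odinger equations; a version for triple convolutions is in \cite{BOSQ}. We observe that on the hyperboloid it loses nothing in the limit, in all three cases. Only integrals of polynomials against $e^{-a\tau}$ remain.

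For the upper bounds, we use a single identity in $\R^3$, which after a Laplace transform amounts to $\int_c^\infty e^{-\lambda r}d\lambda=e^{-cr}/r$. The case $(2,4)$ is an instance of it, $(2,6)$ follows by iteration, and $(3,4)$ by slicing. No pullbacks of delta functions occur. The identity is known in physics as a phase space formula, obtained by multiplying propagators $e^{-sr}/r$ \cite{GKP,BDR}, and slicing of phase space integrals appears in \cite{DR}.

Thus our contribution is the route through these known devices. Each is proved below in the form we need, and no result of the cited papers is assumed.

\section{The Laplace transform}

In this section $d=2$. Define $m(\xi,\tau)=\sqrt{\tau^2-\ab{\xi}^2}$ if $\tau>\ab{\xi}$, and $m=0$ elsewhere in $\R^3$.

\begin{lemma}\label{product}
For $s,s'>0$,
\begin{equation}\label{product-formula}
\sigma_s*\sigma_{s'}=2\pi\int_{s+s'}^\infty\sigma_\lambda\,d\lambda=\frac{2\pi}{m}\,\chi_{\{m>s+s'\}}\,d\xi\,d\tau.
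\end{equation}
\end{lemma}

\begin{proof}
The second equality is the substitution $\tau=\psi_\lambda(\xi)$ at fixed $\xi$, under which $\lambda=m$ and $d\lambda/\tau=d\tau/m$. For the first we compare the Laplace transforms
\[\mathcal L\mu(x,t)=\int e^{x\cdot\xi-t\tau}d\mu(\xi,\tau),\qquad t>\ab{x}.\]
Let $r=m(x,t)$. To compute $\mathcal L\sigma_s$, rotate so that $x=(r\sinh\beta,0)$ and $t=r\cosh\beta$. The substitution $y_1=\psi_s(y_2)\sinh\alpha$ gives
\[\mathcal L\sigma_s(x,t)=\int_{\R^2}e^{-r\psi_s(y_2)\cosh(\alpha-\beta)}\,d\alpha\,dy_2,\]
which does not depend on $\beta$. Taking $\beta=0$ and using polar coordinates in $y$, we get
\begin{equation}\label{laplace}
\mathcal L\sigma_s(x,t)=\int e^{-r\tau}d\sigma_s=2\pi\int_s^\infty e^{-r\tau}d\tau=\frac{2\pi}{r}e^{-sr}.
\end{equation}
Consequently
\[\mathcal L(\sigma_s*\sigma_{s'})=\frac{4\pi^2}{r^2}e^{-(s+s')r}=2\pi\int_{s+s'}^\infty\mathcal L\sigma_\lambda\,d\lambda.\]
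Finally, a positive measure $\mu$ with $\mathcal L\mu$ finite for $t>\ab{x}$ is determined by $\mathcal L\mu$. Indeed, $\mathcal L\mu$ continues analytically to $\operatorname{Re}t>\ab{\operatorname{Re}x}$, and its values on $(0,1)+i\R^3$ give the Fourier transform of the finite measure $e^{-\tau}\mu$.
\end{proof}

\section{On the Cauchy--Schwarz argument}

Throughout this section we assume that
\begin{equation}\label{hypothesis}
\sigma^{*k}=K\,d\zeta,\quad\text{with $K$ Borel and }0\leq K<C\text{ everywhere},
\end{equation}
for a finite constant $C$. On $(\Hy^d)^k$, with the product measure $\sigma^{\otimes k}$, put
\[S=\zeta_1+\dots+\zeta_k,\qquad F=f(\zeta_1)\cdots f(\zeta_k).\]
If $f\in L^1(\sigma)\cap L^2(\sigma)$, the finite measure $(f\sigma)^{*k}$ is absolutely continuous with respect to $\sigma^{*k}$, so it has a density $w\in L^1(\R^{d+1})$. For bounded Borel $g$,
\begin{equation}\label{pairing}
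\int g\,w\,d\zeta=\int g(S)\,F\,d\sigma^{\otimes k}.
\end{equation}
In particular $(Tf)^k(z)=\int e^{iz\cdot\zeta}w\,d\zeta$, and $Q(f)=\norm{w}_2^2$ by Plancherel's theorem. Applying Cauchy--Schwarz to the right side of \eqref{pairing} gives the upper bound, and applying it to the left side gives the lower bound.

\begin{lemma}\label{upper}
The operator $T$ extends boundedly from $L^2(\sigma)$ to $L^{2k}(\R^{d+1})$, and $Q(f)<C\norm{f}_2^{2k}$ for every nonzero $f\in L^2(\sigma)$.
\end{lemma}

\begin{proof}
Let first $f\in L^1\cap L^2$, and let $g\in L^2(\R^{d+1})$ be bounded and Borel. The image of $\sigma^{\otimes k}$ under $S$ is $K\,d\zeta$, so $K(S)>0$ almost everywhere and
\[\int\frac{\ab{g(S)}^2}{K(S)}\,d\sigma^{\otimes k}=\int_{\{K>0\}}\ab{g}^2d\zeta\leq\norm{g}_2^2.\]
Hence \eqref{pairing} gives $\ab{\int gw\,d\zeta}^2\leq\norm{g}_2^2\int K(S)\ab{F}^2d\sigma^{\otimes k}$, and by duality
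\begin{equation}\label{weighted}
Q(f)\leq\int K(S)\ab{F}^2\,d\sigma^{\otimes k}\leq C\norm{f}_2^{2k}.
\end{equation}
Thus $T$ is bounded. All three terms of \eqref{weighted} are now continuous on $L^2(\sigma)$, so \eqref{weighted} holds on that whole space. Its second inequality is strict for $f\neq0$, because $K<C$ everywhere.
\end{proof}

For $a>0$, define
\[I(a)=\int e^{-a\tau}d\sigma,\qquad V(a)=\int_{\{\tau\geq\psi_k(\xi)\}}e^{-a\tau}\,d\xi\,d\tau.\]

\begin{lemma}\label{lower}
The function $f=e^{-a\tau/2}$ satisfies $Q(f)/\norm{f}_2^{2k}\geq I(a)^k/V(a)$.
\end{lemma}

\begin{proof}
Take $g=e^{-a\tau/2}\chi_{\{\tau\geq\psi_k(\xi)\}}$. By \eqref{triangle} we have $g(S)=F$, so the right side of \eqref{pairing} equals $\norm{f}_2^{2k}=I(a)^k$. The left side is at most $\norm{g}_2\norm{w}_2=(V(a)Q(f))^{1/2}$. Squaring gives the claim.
\end{proof}

\section{Best constants and nonexistence}

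It remains to verify \eqref{hypothesis} and to estimate $I^k/V$.

\begin{lemma}\label{densities}
In each of the three cases in \eqref{constants}, condition \eqref{hypothesis} holds with $C=C_{d,k}$.
\end{lemma}

\begin{proof}
For $(d,k)=(2,2)$, Lemma \ref{product} gives $K=\frac{2\pi}{m}\chi_{\{m>2\}}<\pi$.

For $(d,k)=(2,3)$, it gives $\sigma^{*3}=2\pi\int_2^\infty\sigma*\sigma_\lambda\,d\lambda$, and then
\[K=\int_2^\infty\frac{4\pi^2}{m}\chi_{\{m>1+\lambda\}}\,d\lambda=4\pi^2\,\frac{m-3}{m}\,\chi_{\{m>3\}}<4\pi^2.\]

For $(d,k)=(3,2)$, write $\xi=(\xi',\xi_3)\in\R^2\times\R$. Since $\psi(\xi',u)=\psi_{\psi(u)}(\xi')$, the measure $\sigma$ is the integral over $u\in\R$ of the two-dimensional measures $\sigma_{\psi(u)}$, placed in the hyperplanes $\xi_3=u$. So for Borel $\varphi\geq0$,
\[\int\varphi\,d(\sigma*\sigma)=\int_{\R^2}\int_{\R^3}\varphi(\xi',\xi_3,\tau)\,d(\sigma_{\psi(u)}*\sigma_{\psi(\xi_3-u)})(\xi',\tau)\,du\,d\xi_3.\]
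By Lemma \ref{product}, with $m=m(\xi',\tau)$, the measure $\sigma*\sigma$ has a density $K$ which vanishes for $m\leq2$ and otherwise equals
\[\frac{2\pi}{m}\,\bigl|\{u\in\R:\psi(u)+\psi(u-\xi_3)<m\}\bigr|.\]
By \eqref{triangle}, every $u$ in this set satisfies $4+(2u-\xi_3)^2<m^2$. The set therefore has measure at most $\sqrt{m^2-4}<m$, and $K<2\pi$.
\end{proof}

\begin{proof}[Proof of part (i) of Theorem \ref{main}]
Lemmas \ref{upper} and \ref{densities} show that $Q(f)<C_{d,k}\norm{f}_2^{2k}$ for all $f\neq0$. By Lemma \ref{lower}, it suffices to check that $\sup_{a>0}I(a)^k/V(a)\geq C_{d,k}$.

If $d=2$, then $I(a)=2\pi e^{-a}/a$ by \eqref{laplace}, and
\[V(a)=\pi\int_k^\infty(\tau^2-k^2)e^{-a\tau}d\tau=\frac{2\pi(1+ka)}{a^3}e^{-ka}.\]
For $k=2$ the quotient $I^k/V$ is $2\pi a/(1+2a)$, which tends to $\pi$ as $a\to\infty$. For $k=3$ it is $4\pi^2/(1+3a)$, which tends to $4\pi^2$ as $a\to0^+$.

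If $d=3$, then $\sqrt{\tau^2-1}\geq\tau-1$ and $\psi_2(\xi)\geq\ab{\xi}$ give
\begin{align*}
I(a)&=4\pi\int_1^\infty\sqrt{\tau^2-1}\,e^{-a\tau}d\tau\geq\frac{4\pi}{a^2}e^{-a},\\
V(a)&\leq\frac{4\pi}{3}\int_0^\infty\tau^3e^{-a\tau}d\tau=\frac{8\pi}{a^4}.
\end{align*}
Hence $I^2/V\geq2\pi e^{-2a}$, which tends to $2\pi$ as $a\to0^+$.
\end{proof}

\section{The hyperboloid of two sheets}

The passage to two sheets is Foschi's argument for the cone \cite{Fo}, as adapted in \cite{Q}. The information it needs about supports is already contained in \eqref{triangle}.

\begin{proof}[Proof of part (ii) of Theorem \ref{main}]
Functions $f\in L^2(\bar\sigma)$ correspond bijectively to pairs $g,h\in L^2(\sigma)$ through $g(\zeta)=f(\zeta)$ and $h(\zeta)=\overline{f(-\zeta)}$, for $\zeta\in\Hy^d$. With $u=Tg$ and $v=Th$,
\[\bar Tf=u+\bar v,\qquad\norm{f}_2^2=\norm{g}_2^2+\norm{h}_2^2.\]
The functions $u^2$, $u\bar v$ and $\bar v^2$ lie in $L^2(\R^{d+1})$ by part (i). If $g$ and $h$ are also integrable, the Fourier transforms of these three functions are carried by $\Hy^d+\Hy^d$, $\Hy^d-\Hy^d$ and $-\Hy^d-\Hy^d$. By \eqref{triangle}, these sets lie respectively in
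\[\{\tau\geq\ab{\xi}\},\qquad\{\ab{\tau}\leq\ab{\xi}\},\qquad\{\tau\leq-\ab{\xi}\},\]
which overlap in null sets. The terms of $(u+\bar v)^2=u^2+2u\bar v+\bar v^2$ are thus orthogonal, and
\begin{equation}\label{orthogonal}
\norm{\bar Tf}_4^4=\norm{u}_4^4+4\norm{uv}_2^2+\norm{v}_4^4.
\end{equation}
By continuity, \eqref{orthogonal} holds for all $f\in L^2(\bar\sigma)$.

Let $f\neq0$, and put $X=\norm{u}_4^2$ and $Y=\norm{v}_4^2$. One of $g,h$ is nonzero, so part (i) gives $X+Y<\bH_{d,4}^2\norm{f}_2^2$. Since $\norm{uv}_2^2\leq XY$,
\[\norm{\bar Tf}_4^4\leq(X+Y)^2+2XY\leq\tfrac32(X+Y)^2<\tfrac32\,\bH_{d,4}^4\norm{f}_2^4.\]
On the other hand, for $h=g\neq0$ identity \eqref{orthogonal} yields
\[\frac{\norm{\bar Tf}_4^4}{\norm{f}_2^4}=\frac{6\norm{Tg}_4^4}{4\norm{g}_2^4},\]
whose supremum over $g$ is $\frac32\bH_{d,4}^4$. Therefore $\bar{\bH}_{d,4}^4=\frac32\bH_{d,4}^4$, and this value is not attained.
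\end{proof}

\begin{thebibliography}{99}

\bibitem{BDR} A. Bashir, R. Delbourgo and M. L. Roberts, \emph{Multidimensional phase space and sunset diagrams}, arXiv:hep-th/0101148.

\bibitem{BBI} J. Bennett, N. Bez and M. Iliopoulou, \emph{Flow monotonicity and Strichartz inequalities}, arXiv:1406.3577.

\bibitem{BOSQ} G. Brocchi, D. Oliveira e Silva and R. Quilodr\'an, \emph{Sharp Strichartz inequalities for fractional and higher-order Schr\"odinger equations}, Anal. PDE \textbf{13} (2020), 477--526.

\bibitem{COS} E. Carneiro, D. Oliveira e Silva and M. Sousa, \emph{Extremizers for Fourier restriction on hyperboloids}, arXiv:1708.03826.

\bibitem{CS} J. Cunanan and S. Shiraki, \emph{Some sharp null-form type estimates for the Klein--Gordon equation}, arXiv:2102.03142.

\bibitem{DR} R. Delbourgo and M. L. Roberts, \emph{Relativistic phase space: dimensional recurrences}, arXiv:hep-th/0301004.

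\bibitem{Fo} D. Foschi, \emph{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. \textbf{9} (2007), 739--774.

\bibitem{FOS} D. Foschi and D. Oliveira e Silva, \emph{Some recent progress on sharp Fourier restriction theory}, arXiv:1701.06895.

\bibitem{GKP} S. Groote, J. G. K\"orner and A. A. Pivovarov, \emph{On the evaluation of sunset-type Feynman diagrams}, Nucl. Phys. B \textbf{542} (1999), 515; arXiv:hep-ph/9806402.

\bibitem{J} C. Jeavons, \emph{A sharp bilinear estimate for the Klein--Gordon equation in arbitrary space-time dimensions}, arXiv:1302.5274.

\bibitem{OSQ} D. Oliveira e Silva and R. Quilodr\'an, \emph{On extremizers for Strichartz estimates for higher order Schr\"odinger equations}, Trans. Amer. Math. Soc. \textbf{370} (2018), 6871--6907.

\bibitem{Q} R. Quilodr\'an, \emph{Nonexistence of extremals for the adjoint restriction inequality on the hyperboloid}, J. Anal. Math. \textbf{125} (2015), 37--70; arXiv:1108.6324.

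\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\end{thebibliography}
\end{document}
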